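# A locally constrained capillary flow: convergence for every contact angle, and singularities for obtuse angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mei and Weng proved that their fully nonlinear locally constrained flow carries strictly convex capillary hypersurfaces with contact angle $\theta\le\pi/2$ to spherical caps. We prove convergence for every $\theta\in(0,\pi)$, for star-shaped weakly $k$-convex initial data, and for a larger class of speeds. The flow has a unique global weak solution, which is smooth after a finite time and converges exponentially. Weak solutions cannot be avoided: for every $\theta>\pi/2$ and $2\le k\le n$, some smooth strictly convex initial hypersurfaces develop singularities.

## 1. Introduction

Let $n\ge2$, $\mathbb H=\{x=(x',z)\in\mathbb R^n\times\mathbb R:z\ge0\}$, $E=e_{n+1}$ and $M=\mathbb S^n\cap\mathbb H$. A hypersurface is *star-shaped* if it is a radial graph $\{\rho(\omega)\omega:\omega\in M\}$. Write $\nu$ for its outer normal, $h$ for its shape operator and $\kappa$ for its principal curvatures, and put
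$$\nu_z=\langle\nu,E\rangle,\qquad u=\langle x,\nu\rangle,\qquad \ell=1-\cos\theta\,\nu_z .$$
It is *capillary* if $\nu_z=\cos\theta$ on its boundary. We study the flow with normal velocity
$$V=\ell-uF(\kappa)\ \text{ on }\Sigma_t,\qquad \nu_z=\cos\theta\ \text{ on }\partial\Sigma_t. \tag{1}$$
The caps $C_r=\{x\in\mathbb H:|x+r\cos\theta\,E|=r\}$ are stationary.

### Known results

Let $H_k$ be the normalized elementary symmetric functions and $\Gamma_k$ the Gårding cones.

For $F=H_1$ the equation is quasilinear, and Mei, Wang and Weng [MWW] proved convergence for star-shaped data. For $F=H_k^{1/k}$, Mei and Weng [MW, Theorem 1.1] proved global smooth existence and convergence to a cap when **$\Sigma_0$ is strictly convex and $\theta\le\pi/2$**. Here, as below, the origin lies inside the flat face. Closed convex hypersurfaces were treated in [GL, WX].

To my knowledge, [MW] is still the best result on (1) for $k\ge2$. Convexity and the same angle restriction are assumed for the related fully nonlinear flows in [WWX, HWYZ, PS, MW2]. The recent paper [MWZ] explicitly leaves the obtuse case open for its flows.

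### New results

We assume the following.

**(H)** $\Gamma\subset\mathbb R^n$ is an open convex symmetric cone containing the positive cone. The function $F\in C^\infty(\Gamma)\cap C(\bar\Gamma)$ is symmetric, concave and homogeneous of degree one, with $F(1,\dots,1)=1$ and $F|_{\partial\Gamma}=0$. In $\Gamma$,
$$F>0,\qquad F_i:=\partial_iF>0,\qquad \sum F_i\kappa_i^2\ge F^2 .$$

This covers $F=(H_k/H_l)^{1/(k-l)}$ on $\Gamma_k$ for all $0\le l<k\le n$. Indeed, by the Newton–Maclaurin inequalities,
$$\sum F_i\kappa_i^2=\frac F{k-l}\Big((n-l)\frac{H_{l+1}}{H_l}-(n-k)\frac{H_{k+1}}{H_k}\Big)\ge F^2 .$$

A *classical solution* is a family of radial graphs, $C^2$ in space and $C^1$ in time, with $\kappa\in\bar\Gamma$, that satisfies (1) pointwise. *Weak solutions* are Lipschitz viscosity solutions, defined in §2.

**Theorem 1.** *Let $\theta\in(0,\pi)$ and assume (H). Let $\Sigma_0$ be a smooth star-shaped capillary hypersurface with $\kappa\in\bar\Gamma$.*

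1. *There is a unique weak solution of (1) on $[0,\infty)$ starting from $\Sigma_0$. It agrees with any classical solution as long as the latter exists.*
2. *There is $T<\infty$ such that for $t\ge T$ it is a smooth, strictly convex classical solution.*
3. *It converges to a cap $C_{r_\infty}$, exponentially fast in every $C^m$ norm.*

**Theorem 2.** *Let $\theta\in(\pi/2,\pi)$, $2\le k\le n$, $F=H_k^{1/k}$ and $\tau>0$. There is a smooth, strictly convex, star-shaped capillary hypersurface from which (1) has no classical solution on $[0,\tau]$.*

Thus convergence to a cap needs neither convexity nor an angle restriction. Smoothness for all time does need the restriction: for $k\ge2$, the statement of [MW, Theorem 1.1] holds **if and only if** $\theta\le\pi/2$. In particular, the waiting time in Theorem 1 cannot be removed.

### Standard tools

We also regard $F$ and $\Gamma$ as defined on symmetric matrices. Concavity and homogeneity give, with $\mathbf 1=(1,\dots,1)$,
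$$F\le H_1,\qquad \sum F_i\ge1,\qquad F(\kappa+s\mathbf 1)\ge F(\kappa)+s\quad(s\ge0).$$

Besides linear parabolic theory and short-time existence for strictly parabolic oblique problems, we use two known results.

**(S) Theorem on sums** [CIL, Theorem 3.2]. Let $U_1,U_2$ be continuous on locally compact subsets of Euclidean space, and let $\Psi$ be $C^2$. Suppose $U_1(a)-U_2(b)-\Psi(a,b)$ has a local maximum. At that point there are jets $(D_a\Psi,X)\in\bar J^{2,+}U_1$ and $(-D_b\Psi,Y)\in\bar J^{2,-}U_2$ with
$$\operatorname{diag}(X,-Y)\le D^2\Psi+(D^2\Psi)^2 .$$

**(U) Uniformly parabolic oblique problems** ([D], [U], [L, Chapters XIII–XIV]). Consider $\varphi_t=\mathcal F(\omega,\varphi,D\varphi,D^2\varphi)$ on $M$, with a smooth strictly oblique boundary condition and smooth initial data satisfying it. Let $\mathcal F$ be smooth and convex in $D^2\varphi$. For bounded $(\varphi,D\varphi)$, assume uniform ellipticity and natural growth: derivatives of $\mathcal F$ of order $j$ in $D^2\varphi$, and of any order in the other variables, are $O((1+|D^2\varphi|)^{1-j})$. Then there is a $C^{2+\alpha,1+\alpha/2}$ solution, smooth for $t>0$, which continues as long as its spatial $C^1$ norm stays bounded.

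## 2. Weak solutions and comparison

We adapt the usual set-theoretic notion of viscosity solution (see [G]). For a positive locally Lipschitz function $\rho$ on $M\times[0,T)$, put $g(x,t)=|x|/\rho(x/|x|,t)$. Let
$$K^-=\{g\le1\},\qquad K^+=\{g\ge1\}$$
in $\mathbb H\times[0,T)$, and let $\Omega_t$ be the time slice of $K^-$. To a $C^2$ function $\phi(x,t)$ with $D\phi\ne0$ we attach
$$\nu=\frac{D\phi}{|D\phi|},\qquad V=-\frac{\phi_t}{|D\phi|},\qquad h=\frac{D^2\phi|_{\nu^\perp}}{|D\phi|},$$
and the corresponding $u$ and $\ell$. At a point $(x,t)$ with $t>0$, we say that $\phi$ has

- an *outer contact* if $\phi|_{K^-}$ has a local maximum, and either $z>0$ or $\nu_z>\cos\theta$;
- an *inner contact* if $\phi|_{K^+}$ has a local minimum, and either $z>0$ or $\nu_z<\cos\theta$.

In both cases $x$ necessarily lies on $\Sigma_t$.

**Definition.** The function $\rho$ is a *weak solution* if

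- **(a)** at every outer contact with $h\in\Gamma$, we have $V\le\ell-uF(h)$;
- **(b)** at every inner contact, we have $h\in\bar\Gamma$ and $V\ge\ell-uF(h)$.

Consider a capillary family of classical regularity. At a point of $\partial\Sigma_t$, a maximum over $K^-$ has $D\phi=a\nu_\Sigma-bE$ with $a,b\ge0$, so $\nu_z\le\cos\theta$. Similarly, a minimum over $K^+$ has $\nu_z\ge\cos\theta$. Hence all contacts have $z>0$, and there
$$\nu=\nu_\Sigma,\quad V=V_\Sigma,\quad h\le h_\Sigma\ \text{(outer)},\quad h\ge h_\Sigma\ \text{(inner)}. \tag{2}$$
In particular, classical solutions are weak solutions.

Let $\gamma$ be the gauge function of the ball $\bar B_1(-\cos\theta\,E)$, so that $C_r=\{\gamma=r\}\cap\mathbb H$. If $\xi\ne0$ and $\nu=D\gamma(\xi)/|D\gamma(\xi)|$, then
$$\xi=\gamma(\xi)(\nu-\cos\theta\,E). \tag{3}$$

**Proposition 3.** *If two weak solutions satisfy $\rho_1\le\rho_2$ at $t=0$, they do so as long as both exist.*

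*Proof.* The function $\lambda\rho_2(\cdot,t/\lambda)$ is a weak solution for $\lambda>1$. We may therefore assume strict inequality at $t=0$. Suppose the solutions first touch at time $T_0$. Below, $K^-$ refers to $\rho_1$ and $K^+$ to $\rho_2$.

*A bound at outer contacts.* Let $L$ be a Lipschitz constant for $g_1$ near $\{g_1=1,\ t\le T_0\}$. At an outer contact, take $|v|+|\tau|\le1/L$, with $v_z\ge0$ if $z=0$. Then $(x-sx+sv,t+s\tau)\in K^-$ for small $s>0$. Hence $\langle\nu,v\rangle-V\tau\le u$, which gives $u\ge\sin\theta/L$ and $|V|\le Lu$. By (a),
$$F(h)\le C_0\quad\text{at outer contacts with }h\in\Gamma, \tag{4}$$
where $C_0$ depends only on $L$ and $\theta$.

*Doubling variables.* Put
$$d(t)=\min\{\gamma(y-x):(x,t)\in K^-,\ (y,t)\in K^+\}.$$
Then $\log d\to-\infty$ as $t\uparrow T_0$. We can therefore choose $t_1<T_0$ and a small $\beta>0$ such that, with
$$\psi(t)=(C_0+1)t+\frac{\beta}{t_1-t},$$
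all minimum points of $\log d+\psi$ on $[0,t_1)$ are positive.

Fix a large $\Lambda$. For small $\eta>0$, set
$$U_1=\eta\big(\Lambda x_z+\tfrac12|x|^2\big),\qquad U_2=-\eta y_z,\qquad \Psi=\log\gamma(y-x)+\psi(t)+\frac{(t-s)^2}\eta .$$
Maximize $U_1-U_2-\Psi$ over $(x,t)\in K^-$ and $(y,s)\in K^+$ with $t<t_1$, $s\le t_1$, $|y|\le R$ and $|t-s|\le\tau_0$. Here $R$ is large, and $\tau_0$ is so small that $\gamma(y-x)$ is bounded below by a positive constant. As $\eta\to0$, the maximum points accumulate at minimum points of $\log\gamma(y-x)+\psi(t)$ with $s=t$. So for small $\eta$ we have $t,s>0$, and the auxiliary constraints are inactive. Constants $C$ below are independent of $\eta$.

Put $q=(D\log\gamma)(y-x)$. By (S), we obtain limits of jets of test functions having a local maximum on $K^-$ and a local minimum on $K^+$, respectively. Their spatial gradients are
$$p=q+\eta(\Lambda E+x),\qquad \tilde p=q-\eta E .$$
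Their spatial Hessians are $\eta I-X$ and $-Y$, where
$$X(a,a)-Y(b,b)\le C|a-b|^2\qquad(a,b\in\mathbb R^{n+1}).$$
This uses that $D^2\Psi$ has no mixed space-time entries. Their velocities satisfy
$$|p|V-|\tilde p|\tilde V=\psi'(t)\ge C_0+1. \tag{5}$$

If $x_z=0$, then (3) gives $q_z\ge\cos\theta|q|$. Hence $p_z>\cos\theta|p|$, provided $\Lambda(1-|\cos\theta|)>2\sup|x|$. Similarly, $y_z=0$ implies $\tilde p_z<\cos\theta|\tilde p|$. The side conditions in (a) and (b) are open and the conclusions are closed, so (a) and (b) apply to these limiting jets.

By (b), $\tilde h\in\bar\Gamma$. Choose a rotation $\mathcal R$ with $\mathcal R\tilde\nu=\nu$ and $|\mathcal R-I|\le C\eta$. Taking $a=\mathcal Rb$ gives
$$|p|\,\mathcal R^*h\ge|\tilde p|\,\tilde h+(\eta-C\eta^2)I .$$
Thus $h\in\Gamma$, and (4) gives $0\le|\tilde p|F(\tilde h)\le|p|F(h)\le C_0|p|$. Now use (a), (b), $\langle x,\nu\rangle>0$ and $\langle y-x,q\rangle=1$:
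$$|p|V-|\tilde p|\tilde V\le C\eta+\big(\langle y,\tilde\nu\rangle-\langle x,\nu\rangle\big)|\tilde p|F(\tilde h)\le C_0+C\eta .$$
This contradicts (5). ∎

## 3. Existence

### Regularizing the speed

We replace $F$ by a uniformly elliptic function on all of $\mathbb R^n$ that retains the inequality in (H) where it is needed.

**Lemma 4.** *For small $\varepsilon>0$ there are smooth concave symmetric functions $G=G_\varepsilon$ on $\mathbb R^n$ with the following properties. Write $S=\sum G_i\kappa_i$ and $Q=\sum G_i\kappa_i^2$.*

1. *We have $\varepsilon/(4n)\le G_i\le2/\varepsilon$. As a function of matrices, $G$ satisfies $|D^jG(h)|\le C_{j,\varepsilon}(1+|h|)^{1-j}$.*
2. *We have $G\le S\le G+1$ everywhere, and $4Q\ge(G+S)^2$ wherever $G\ge1$.*
3. *$G_\varepsilon\to F$ locally uniformly on $\bar\Gamma$ and in $C^\infty_{\rm loc}(\Gamma)$. For $s$ in a compact subset of $(0,\infty)$ and $\varepsilon$ small, $G_\varepsilon(s\mathbf 1)=s$.*
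4. *If $\kappa_\varepsilon\to\kappa$ and $G_\varepsilon(\kappa_\varepsilon)$ is bounded below, then $\kappa\in\bar\Gamma$ and $\limsup G_\varepsilon(\kappa_\varepsilon)\le F(\kappa)$.*

*Proof.* Take a smooth convex function $\chi$ with $\chi(s)=1$ for $s\le0$ and $\chi(s)=s$ for $s\ge2$. For $\sigma>0$, put $m(y,\sigma)=\sigma\chi(y/\sigma)$. This function is convex and satisfies
$$\max(y,\sigma)\le m\le\max(y,2\sigma),\qquad 0\le m_y\le 1,\qquad 0\le m_\sigma\le1 .$$
Let $\sigma=\varepsilon^2\sqrt{1+|\kappa|^2}$. Define $G(\kappa)$ to be the solution $y$ of
$$F(\lambda)=m(y,\sigma),\qquad \lambda:=\kappa+\varepsilon\big(H_1(\kappa)-y\big)\mathbf 1\in\Gamma. \tag{6}$$
As $y$ increases, $F(\lambda)$ decreases strictly from $\infty$ to $0$, while $m$ is positive and nondecreasing. So the solution exists and is unique. It is smooth by the implicit function theorem.

The hypograph of $G$ is the convex set $\{\lambda\in\Gamma,\ F(\lambda)\ge m\}$, so $G$ is concave. From $y\le F(\lambda)\le H_1(\lambda)$ we get $G\le H_1$.

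(1) With $\mathcal T=\sum F_i(\lambda)\ge1$, differentiation gives
$$G_i=\frac{F_i+\varepsilon\mathcal T/n-m_\sigma\,\partial_i\sigma}{\varepsilon\mathcal T+m_y},\qquad|\partial_i\sigma|\le\varepsilon^2 .$$
This gives the bounds on $G_i$. Replacing $\sigma$ by $\varepsilon^2\sqrt{\tau^2+|h|^2}$ extends $G$ to a smooth function of $(h,\tau)\neq0$ that is homogeneous of degree one. This gives the bounds on $D^jG$.

(2) Euler's identity for the extension gives $S-G=-G_\tau\in[0,\varepsilon]$. Now let $y=G\ge1$.

If $y>2\sigma$, then $m=y$ nearby and $S=G$. With $s=\varepsilon(H_1-y)\ge0$, hypothesis (H) gives
$$(1+\varepsilon\mathcal T)Q=\sum F_i(\lambda_i-s)^2+\frac{\varepsilon\mathcal T}n|\kappa|^2\ge y^2-2sy+\varepsilon\mathcal TH_1^2\ge(1+\varepsilon\mathcal T)y^2 .$$
The last step uses $\varepsilon(H_1^2-y^2)\ge2sy$.

If $y\le2\sigma$, then $|\kappa|^2\ge y^2/(8\varepsilon^4)$. Hence, for small $\varepsilon$,
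$$4Q\ge \frac{y^2}{8n\varepsilon^3}\ge9y^2\ge(G+S)^2 .$$

(4) Since $G\le H_1$, the values $y$ are bounded. Thus $\lambda\to\kappa$, and $y\le F(\lambda)$ gives the claim.

(3) Let $\kappa$ range over a compact subset of $\bar\Gamma$, and let $\delta>0$. At $y=F(\kappa)-\delta$ we have, for small $\varepsilon$,
$$F(\lambda)\ge F(\kappa)+\varepsilon\delta\ge\max(y,2\sigma).$$
So $G\ge F-\delta$. Together with (4), this gives uniform convergence. On compact subsets of $\Gamma$, equation (6) therefore reduces to $F(\lambda)=y$. The remaining claims follow from this equation and the implicit function theorem at $\varepsilon=0$. ∎

### Estimates

Consider (1) with $G$ in place of $F$. Put $\varphi=\log\rho$, $v=\sqrt{1+|D\varphi|^2}$ and $B=(I+D\varphi\otimes D\varphi)^{-1/2}$. Then
$$\nu=\frac{\omega-D\varphi}v,\qquad u=\frac\rho v,\qquad h=\frac{I-B\,D^2\varphi\,B}{\rho v}.$$
The problem becomes
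$$\varphi_t=\frac\ell u-G(h)\ \text{ in }M,\qquad \partial_N\varphi=\cot\theta\sqrt{1+|D'\varphi|^2}\ \text{ on }\partial M, \tag{7}$$
where $N$ is the outer conormal and $D'$ the tangential gradient. By Lemma 4(1) and the concavity of $G$, (U) applies.

**Lemma 5.** *For small $\varepsilon$, the solution of (7) starting from $\Sigma_0$ exists for all time and satisfies*
$$|\varphi|+|D\varphi|\le C_1,\qquad|\varphi_t|\le C_2 .$$
*Both constants are independent of $\varepsilon$. Moreover, $C_1$ depends only on $\theta$, a positive lower bound for $u$ on $\Sigma_0$, and an upper bound for $|x|$ on $\Sigma_0$.*

*Proof.* An inner and an outer cap are stationary barriers by Lemma 4(3). This bounds $\varphi$.

The next computation is that of [MW], without homogeneity of the speed. In the normal parametrization, $\partial_t\nu=-\nabla V$ and $\partial_th=-\nabla^2V-Vh^2$. The Codazzi equations give
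$$G^{ij}\nabla_{ij}u=\langle x,\nabla G\rangle+S-uQ,\qquad G^{ij}\nabla_{ij}\ell=-\cos\theta\langle E,\nabla G\rangle-(\ell-1)Q .$$
Put $\mathcal L=\partial_t-uG^{ij}\nabla_{ij}-\langle Gx+\cos\theta\,E,\nabla\,\cdot\,\rangle$. Then
$$\mathcal Lu=\ell-u(G+S)+u^2Q,\qquad\mathcal L\ell=u(\ell-1)Q .$$
With $\bar u=u/\ell$, we obtain
$$\mathcal L\bar u=1-\bar u(G+S)+\bar u^2Q\pmod{\nabla\bar u},\qquad\mathcal LG=GS-Q\pmod{\nabla G}. \tag{8}$$

Let $\mu$ be the outer conormal of $\partial\Sigma_t$. The normal velocity $f$ of any capillary variation satisfies $\nabla_\mu f=\cot\theta\,h(\mu,\mu)f$, and so do $u$ and $\ell$ (see [MW, §2]). Since $G=(\ell-V)/u$, it follows that $\nabla_\mu\bar u=\nabla_\mu G=0$.

By Lemma 4(2), the first right-hand side in (8) is nonnegative where $\bar u\le1/3$. The second is nonpositive where $G\ge1$. The maximum principle gives
$$\bar u\ge\min\big(\tfrac13,\min_{\Sigma_0}\bar u\big),\qquad G\le\max\big(1,\max_{\Sigma_0}G\big).$$
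The first inequality bounds $D\varphi$. By Lemma 4(3), $|G|$ is uniformly bounded on $\Sigma_0$, so the second gives $\varphi_t\ge-C$.

Finally, differentiate (7) in time. The function $q=\varphi_t$ solves a linear parabolic equation with a homogeneous oblique derivative condition. Its zeroth-order term is $(S-\ell/u)q$, and
$$S-\ell/u=S-G-q\le1-q .$$
Hence $q\le\max(1,\max q(\cdot,0))$. Global existence follows from (U). ∎

*Proof of Theorem 1(1).* A subsequence of the solutions $\varphi_\varepsilon$ converges locally uniformly to a Lipschitz function $\varphi$. Given a contact for the limit, make the extremum strict by adding a quartic term. The same test function then has contacts with the approximating solutions at points converging to the given one. By (2), its data at those points satisfy
$$V\le\ell-uG_\varepsilon(h)\ \text{ (outer)},\qquad V\ge\ell-uG_\varepsilon(h)\ \text{ (inner)},$$
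with $u\ge c>0$. Lemma 4(3) gives (a), and Lemma 4(4) gives (b). Proposition 3 gives uniqueness and agreement with classical solutions. ∎

## 4. Flat solutions are regular up to the boundary

Fix a cap with logarithmic radial function $\varphi_*$. We need a boundary version of the small perturbation theorems of Savin [Sa] and Wang [W], uniform in $\varepsilon$. The proof uses a blow-up scheme in the style of Serra [Se] and the contact map of Tso [T] and Wang. In place of a Harnack inequality, we use that the contact sets have almost full measure.

**Proposition 6.** *For every $\delta>0$ there is $\eta>0$, independent of small $\varepsilon$, with the following property. If $\varphi$ is a smooth solution of (7) on $M\times[-2,2]$ and $|\varphi-\varphi_*|\le\eta$, then*
$$\|\varphi-\varphi_*\|_{C^{5/2,\,5/4}(M\times[-1,1])}\le\delta .$$

*Proof.* Put $w=\varphi-\varphi_*$. Cover $M$ by finitely many charts, using Fermi coordinates of the cap's metric near $\partial M$. In these charts, (7) reads
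$$w_t=\mathcal F_\varepsilon(x,w,Dw,D^2w),\qquad\partial_nw=b(x,D'w)\ \text{ on }\{x_n=0\}.$$
The operator $\mathcal F_\varepsilon$ is everywhere nondecreasing in $D^2w$. By Lemma 4(3), it vanishes on the zero jet and has uniform $C^2$ bounds near it.

The linearization at the cap has principal part $\frac un\Delta$ and boundary condition $\nabla_\mu w=0$, because the normal displacement is $uw$. Thus $b(x,0)=0$ and $D_pb(x,0)=0$. In boundary charts, the linearized coefficients also satisfy $a^{in}=0$ for $i<n$.

**Step 1: blow-up.** Let $\mathcal P$ be the space of polynomials of parabolic degree at most two. For $X=(x_0,t_0)$, let $e(X,r)$ be the uniform distance from $w$ to $\mathcal P$ on the part of $\{|x-x_0|\le r,\ |t-t_0|\le r^2\}$ inside the domain. By Campanato's characterization of Hölder spaces, it suffices to prove $e(X,r)\le\delta r^{5/2}$ for $|t_0|\le1$ and all $r$ up to a fixed $r_0$.

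Suppose this fails for solutions $w_j$ at points $X_j=(x_j,t_j)$, with $\delta_j^2:=\sup|w_j|\to0$. Let $r_j$ be the largest $r\le r_0$ with $e(X_j,r)\ge\delta_jr^{5/2}$. Then $r_j\to0$, and equality holds at $r_j$. Let $P_j$ be a best approximation at that scale, and put
$$W_j(y,s)=\frac{(w_j-P_j)(x_j+r_jy,\ t_j+r_j^2s)}{\delta_jr_j^{5/2}} .$$

For $r\ge r_j$, the coefficients of degree $i$ of best approximations at scales $r$ and $2r$ differ by at most $C\delta_jr^{5/2-i}$. Summing over dyadic scales shows that the coefficients of $P_j$ are $O(\delta_j)$. It also gives the first of the following properties, and the second holds by construction:
$$|W_j|\le C(1+|y|+|s|^{1/2})^{5/2},\qquad\operatorname{dist}(W_j,\mathcal P)=1\ \text{ on the unit cylinder}. \tag{9}$$

Along a subsequence, the spatial domains converge to $\mathbb R^n$ or to a half-space. In the second case we shift by a bounded amount so that the boundary is $\{y_n=0\}$. The rescaled equation is
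$$\partial_sW_j=\mathcal G_j(y,s,W_j,DW_j,D^2W_j),$$
with $\mathcal G_j$ nondecreasing in its last argument $\mathsf N$. Along a further subsequence, Taylor expansion gives
$$\mathcal G_j=c_j+a^{kl}\mathsf N_{kl}+o(1),\qquad\partial_nW_j=l_j(y')+o(1)\ \text{ on }\{y_n=0\}. \tag{10}$$
Here $c_j$ is constant, $l_j$ is affine, and $a$ is a constant positive definite matrix. The errors are uniform for bounded arguments.

To check (10), note that $\partial_x\mathcal F_\varepsilon=O(\delta_j)$ at the jets involved. Variations of the lower-order arguments therefore contribute $O(\delta_jr_j)$, which is divided by $\delta_jr_j^{1/2}$. On the boundary, $b(x,D'P_j)-\partial_nP_j$ is independent of time and has second derivatives $O(\delta_j)$. It is affine up to an error $O(\delta_jr_j^2)$, which is divided by $\delta_jr_j^{3/2}$.

**Step 2: the limit problem.** Touch $W_j$ from above and from below at interior points, using vertical translates of $\pm K(|y-y_0|^2+s^2)$ with $K$ large and fixed. By (10) and monotonicity, $c_j$ is bounded.

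Next, on $\{|y'-y_0'|\le1,\ 0\le y_n\le1,\ |s|\le1\}$, take
$$\phi=K(|y'-y_0'|^2+s^2)+K'(2y_n-y_n^2),\qquad K>2\sup_j\sup|W_j|,\quad K'\gg K .$$
This is a strict supersolution of the interior equation. So $W_j-\phi$ attains its maximum on $\{y_n=0\}$, away from the other faces. There (10) gives $l_j\le C$. In the same way, $l_j\ge-C$ at some point of the same ball. Thus $|l_j|\le C$ somewhere in each fixed unit ball. Using balls centred at the vertices of a large simplex, we conclude that $l_j$ has bounded coefficients.

We may assume $c_j\to c$ and $l_j\to l$. After subtracting a polynomial $y_nl(y')+c's\in\mathcal P$ and making a linear change of variables, we have $c=0$, $l=0$ and $a=I$.

Pass to a subsequence along which the graphs of $W_j$ converge as closed sets. The upper and lower relaxed limits $\overline W$ and $\underline W$ (see [CIL, §6]) are then unchanged by taking further subsequences. By (10), they are a subsolution and a supersolution of the heat equation.

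In the half-space case, the same holds for their even reflections. Indeed, a test function $\phi$ touching at $y_n=0$ may be taken even. For $\tau>0$ and large $j$, the boundary condition prevents $W_j-\phi+\tau y_n$ from having a nearby maximum on $\{y_n=0\}$. So the interior inequality passes to the limit as $j\to\infty$ and then $\tau\to0$. The argument for $\underline W$ is the same.

Consequently, $U=\overline W-\underline W\ge0$ is subcaloric on $\mathbb R^n\times\mathbb R$.

**Step 3: $U=0$.** Take compact space-time cubes $Z\subset\operatorname{int}Z'$ away from the boundary, with $|W_j|\le K$ on $Z'$. Fix a large $A$. For $(\xi,\tau)\in Z$, put
$$\pi(y,s)=A\big(s-\tau-\tfrac12|y-\xi|^2\big).$$
Let $T_j^-$ be the compact set of points $(y,s)\in Z'$ at which some such $\pi$ equals $W_j$, while $\pi\le W_j$ in $Z'$ up to time $s$. Each $(\xi,\tau)$ produces such a point, with $|s-\tau|\le K/A$ and $|y-\xi|^2\le4K/A$. At that point,
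$$\xi=y+\frac{DW_j}A,\qquad\tau=s-\frac{W_j}A-\frac{|DW_j|^2}{2A^2},\qquad D^2W_j\ge-AI,\qquad\partial_sW_j\le A .$$

For large $j$, no eigenvalue of $D^2W_j$ exceeds $(n+1)A$ there. Otherwise, monotonicity and (10) would give $\partial_sW_j\ge2A-o(1)$. Hence $\partial_sW_j=\Delta W_j+o(1)$ on $T_j^-$. On this set, the Jacobian of $(y,s)\mapsto(\xi,\tau)$ is
$$\det\Big(I+\frac{D^2W_j}A\Big)\Big(1-\frac{\partial_sW_j}A\Big)\le\exp\frac{\Delta W_j-\partial_sW_j}A=1+o(1),$$
since all the factors are nonnegative.

The area formula gives $|T_j^-|\ge|Z|-o(1)$. As $T_j^-$ lies within distance $CA^{-1/2}$ of $Z$, we obtain
$$|Z\setminus T_j^-|\le CA^{-1/2}+o(1).$$
The same estimate holds for the contact set $T_j^+$ of $-W_j$.

Thus, outside a set of measure $CA^{-1/2}$, each $X\in Z$ belongs to $T_j^+\cap T_j^-$ for infinitely many $j$. For those $j$, we have $|W_j(X')-W_j(X)|\le C_A|X'-X|$ at all earlier points $X'\in Z'$. Hence $U(X')\to0$ as $X'\to X$ from the past. The mean value inequality on heat balls gives $U(X)=0$. Letting $A\to\infty$, we find $U=0$ almost everywhere. The same inequality then gives $U\equiv0$.

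So $W_j$ converges locally uniformly, up to the boundary, to an entire caloric function of growth at most $5/2$. By interior derivative estimates, this function belongs to $\mathcal P$. This contradicts (9). ∎

## 5. Eventual smoothness and convergence

**Uniform convergence.** By comparison with caps, $R(t)=\max_{\Sigma_t}\gamma$ decreases to a limit $R_\infty$, and $\min_{\Sigma_t}\gamma$ increases to a limit $r_\infty$.

Suppose $r_\infty<R_\infty$. By Lemma 5, there are $t_j\to\infty$ such that $\Sigma_{t_j}$ converges uniformly to a radial graph $\Sigma_\infty$. This graph lies inside $C_{R_\infty}$ and differs from it. Push $C_{R_\infty}$ slightly inward on a small interior disc, to obtain a smooth strictly convex capillary hypersurface $\Sigma'$ that still encloses $\Sigma_\infty$.

The classical solution from $\Sigma'$ exists up to some time $\tau>0$. By the strong maximum principle and Hopf's lemma, at time $\tau$ it lies inside $C_{R'}$ for some $R'<R_\infty$. Choose $\lambda>1$ with $\lambda R'<R_\infty$. For large $j$, $\lambda\Sigma'$ encloses $\Sigma_{t_j}$. Proposition 3 then gives $R(t_j+\lambda\tau)\le\lambda R'<R_\infty$, a contradiction.

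Hence $\Sigma_t\to C_{r_\infty}$ uniformly.

**Proof of Theorem 1(2).** Let $\varphi_*$ represent $C_{r_\infty}$. Fix a small $\delta$, and take $\eta$ from Proposition 6. Choose $T$ such that $|\varphi-\varphi_*|\le\eta/2$ for $t\ge T-2$.

For each $t_0\ge T$, Proposition 6 applies to the approximations on $[t_0-2,t_0+2]$ once $\varepsilon$ is small. The estimate passes to the limit. For small $\delta$, the limit is therefore a strictly convex classical solution on $[T,\infty)$. Schauder theory gives uniform bounds on all its derivatives.

**Proof of Theorem 1(3).** By homogeneity, (1) has the form $\varphi_t=e^{-\varphi}\Phi(\omega,D\varphi,D^2\varphi)$, and $\Phi$ vanishes at $\varphi_*$. So for $t\ge T$, the function $w=\varphi-\varphi_*$ solves
$$w_t=a^{ij}w_{ij}+b^iw_i,\qquad\beta\cdot Dw=0\ \text{ on }\partial M .$$
This problem is uniformly parabolic and uniformly oblique, with uniformly smooth coefficients.

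There is $c>0$ such that $\operatorname{osc}w(\cdot,t+1)\le(1-c)\operatorname{osc}w(\cdot,t)$. Otherwise, normalizing and passing to a limit would give a solution with values in $[0,1]$ that attains both $0$ and $1$ at its final time. This is impossible by the strong maximum principle and Hopf's lemma.

Since $\min w\le0\le\max w$ at each time, $w$ decays exponentially. By Schauder estimates, so do all its derivatives. ∎

**Remark (recovering [MW]).** Let $\theta\le\pi/2$, $F=H_k^{1/k}$, and let $\Sigma_0$ be strictly convex. The computation in [MW, §2.3 and §3.3] shows that $\bar H=\sum\kappa_i^{-1}$ satisfies
$$\nabla_\mu\bar H\le0,\qquad \mathcal L\bar H\le \frac{F|x|^2}{2u}+nuF+n .$$
The right-hand side is bounded, by (8) with $G=F$. So $\bar H\le C(1+t)$. Together with $F\le C$, this keeps $\kappa$ in a compact subset of the positive cone on bounded time intervals. The solution is therefore smooth for all time. Theorem 1 then gives its convergence, with an exponential rate.

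## 6. Singularities for obtuse angles

We now prove Theorem 2. The initial contact line will have an almost sharp corner, which retreats quickly. Because $\theta$ is obtuse, the body can overhang this corner, and the overhang retreats more slowly. The two motions are incompatible with the contact angle condition.

Write $x=(\bar x,y,z)\in\mathbb R^{n-1}\times\mathbb R\times[0,\infty)$. All sets will be $O(n-1)$-invariant. We describe them by their profiles in the variables $X=(r,y,z)$, with $r=|\bar x|$. The principal curvatures of an invariant hypersurface are the two curvatures of its profile, together with $\nu_r/r$ repeated $n-2$ times.

### The initial hypersurface

Put $b=|\cot\theta|$, $X_0=(1,0,0)$, and
$$\nu_0=(\sin\theta,0,\cos\theta),\qquad\nu_\pm=\big(\tfrac{\sqrt3}2\sin\theta,\ \pm\tfrac12\sin\theta,\ \cos\theta\big).$$
The cone $\{|(r-1,y)|\le bz\}$ has outer normal $\nu_0$ at $Y=X_0+(b,0,1)$. Moreover, $\langle Y-X_0,\nu_0\rangle=0$ and $\langle Y-X_0,\nu_\pm\rangle<0$.

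Fix a small closed ball $I_1$ of radius $\sigma$ inside this cone, tangent to it at $Y$. For small $\lambda>0$, let $I_\lambda=X_0+\lambda(I_1-X_0)$. Let $K\subset\mathbb H$ be the convex hull of the invariant sets with profiles
$$D=\{r+|y|\le1,\ z=0\},\qquad\{|X|\le\tfrac14,\ z\ge0\},\qquad I_\lambda .$$
Then $K\subset\{\operatorname{dist}(x',D)\le bz\}$.

If $\sigma$ is small, there is $a\in(0,\frac18\sin\theta)$, independent of $\lambda$, such that
$$\langle X-X_0,\nu_\pm\rangle+a|X-X_0|\le0 \tag{11}$$
on each of the three sets. The left-hand side is convex in $X$ and increasing in $r$, hence convex in $x$. So (11) holds on $K$.

**Lemma 7.** *For each $\eta>0$ there is a smooth, strictly convex, invariant capillary hypersurface $\Sigma_0$, disjoint from $K$, with $K\subset\Omega_0\subset K+B_\eta$.*

*Proof.* Choose a smooth invariant function $g_1$ with $D^2g_1>0$ such that $K'=\{g_1\le0\}$ satisfies $K\subset\operatorname{int}K'$ and $K'\subset K+B_\eta$. Choose a smooth uniformly convex invariant body $D'\subset\{z=0\}\cap\operatorname{int}K'$ that contains $D$ in its relative interior. Let $d_{D'}$ be its signed distance in $\mathbb R^n$, negative inside, and put
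$$g_2=d_{D'}(x')-bz+\beta z^2 .$$
For small $\beta>0$, we have $g_2<0$ on $K$ and $\beta z\le b$ on $K'$.

Let $g_3$ be a smooth convex regularized maximum of $g_1$ and $g_2$, with very small transition width. Put $\Omega_0=\{g_3\le0\}\cap\mathbb H$. Wherever $g_2$ contributes on $\Sigma_0$, $d_{D'}$ is larger than a small negative number, so it is smooth there. Near $\partial\Sigma_0$ we have $g_3=g_2$, so the contact angle is $\theta$.

Where $g_1$ has positive weight, $D^2g_3>0$. Elsewhere, $Dg_3=Dg_2$ and $D^2g_3\ge D^2g_2$. The only null direction of $D^2g_2$ is $Dd_{D'}$, which is not tangent to $\Sigma_0$. Thus $\Sigma_0$ is strictly convex. ∎

Let $s>0$ be small, and choose
$$\lambda=s^{3/4},\qquad\eta=s^2,\qquad t_*=As^{1+2/k},$$
where $A$ is a large constant fixed below. Suppose a classical solution from $\Sigma_0$ exists on $[0,t_*]$. All constants below are independent of $s$.

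The Gauss image of $\Sigma_0$ is $\{\nu_z\ge\cos\theta\}$, and $\Omega_0$ contains the half-ball of radius $1/4$. So $u\ge\frac14\sin\theta$ initially. By uniqueness and Lemma 5, the solution is invariant and satisfies $c\le u\le|x|\le C$.

Since $F\ge0$, we have $\varphi_t\le C$, and hence $\Omega_t\subset e^{Ct}\Omega_0$. By (11),
$$\langle X-X_0,\nu_\pm\rangle\le-a|X-X_0|+o(s)\quad\text{on }\Omega_t,\qquad 0\le t\le t_*. \tag{12}$$

### Step 1: the corner retreats by a multiple of $s$

Put $\delta=a^2/8$, $e_r=(1,0,0)$ and $\mathcal N=\{|X-X_0|\le as\}$. Define
$$\zeta_\pm(t)=X_0-s\nu_\pm+m(t)s\,e_r,\qquad m(t)=\delta(1-2t/t_*).$$
We claim that $|X-\zeta_\pm(t)|<s$ on $\Omega_t\cap\mathcal N$ for $t\le t_*$. On this set, (12) gives
$$|X-\zeta_\pm|^2-s^2\le-\tfrac12as|X-X_0|+\big(\delta^2-\sqrt3\,m\sin\theta\big)s^2+o(s^2).$$
The right-hand side is negative at $t=0$, and also when $|X-X_0|=as$.

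A first failure of the claim therefore occurs inside $\mathcal N$ at a positive time. There the sphere's normal $\nu$ is within $2a$ of $\nu_\pm$, so $\nu_r\ge\frac12\sin\theta$. In particular, the point lies on $\Sigma_t$.

The normals of the sphere and of $\Sigma_t$ agree there. This holds even if $z=0$, since both surfaces have contact angle $\theta$. Both profile curvatures are then at least $1/s$. At a boundary point, this follows because a quadratic form that is nonnegative on a half-space is nonnegative everywhere.

The other principal curvatures are at least $c$. Hence $F\ge cs^{-2/k}$ and
$$V\le2-cs^{-2/k}.$$
On the other hand, at a first touching,
$$V\ge\langle\zeta_\pm',\nu\rangle\ge-\frac{2\delta}{A}\,s^{-2/k}.$$
For $A$ large and $s$ small, these inequalities are incompatible. This proves the claim.

At time $t_*$, the claim gives $\langle X-X_0+\delta se_r,\nu_\pm\rangle\le0$ on $\Omega_{t_*}\cap\mathcal N$. Adding the two inequalities gives $r\le1-\delta s$ on the part of the flat face inside $\mathcal N$. Adding the two inequalities (12) gives, on the rest of the flat face,
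$$1-r\ge a|X-X_0|-o(s)\ge\delta s .$$

Let $P$ maximize $r$ on the flat face of $\Omega_{t_*}$, and put $d=1-r(P)$. The preceding bounds and the contact angle condition give
$$d\ge\delta s,\qquad|P-X_0|\le Cd,\qquad\nu(P)=\nu_0. \tag{13}$$

### Step 2: the overhang retreats by $o(s)$

Shrink $I_\lambda$ concentrically at speed $C_3\lambda^{-2/k}$. By time $t_*$, its radius has decreased by $C_3As^{1+1/(2k)}=o(s)$. So the radius stays above $\sigma\lambda/2$.

This ball lies in $\{z>0\}$. At a first touching with $\Sigma_t$, both profile curvatures would be at most $C/\lambda$, and the others at most $C$. Hence $V\ge-C\lambda^{-2/k}$. For large $C_3$, no touching can occur.

Therefore $\Omega_{t_*}$ contains a point $P'$ with
$$|P'-X_0|\le C\lambda,\qquad\langle P'-X_0,\nu_0\rangle\ge-o(s). \tag{14}$$

### Step 3: the contradiction

Let $g=g(\cdot,t_*)$ be the gauge from §2, restricted to the three-dimensional slice $\bar x=re_1$. We have $|Dg|=1/u\le C$. So $g(X_0)\le g(P')+C\lambda\le1+C\lambda$. It follows that $d\le C\lambda$, and then $|P-P'|\le C\lambda$.

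Since $\kappa\in\bar\Gamma_k\subset\bar\Gamma_2$, any $n-1$ principal curvatures have nonnegative sum. Thus both profile curvatures are at least $-(n-2)/r$.

On $\Sigma_{t_*}$, the Hessian $D^2g$ annihilates the radial direction and equals $h/u$ on the tangent space. Projection onto the tangent space along the radial direction is uniformly bounded, because $u\ge c$. By homogeneity, $D^2g\ge-CI$ in the slice near $X_0$. Taylor's formula on the segment from $P$ to $P'$ gives
$$0\ge g(P')-g(P)\ge\frac{\langle\nu_0,P'-P\rangle}{u(P)}-C\lambda^2 .$$

By (13) and (14), $\langle\nu_0,P'-P\rangle\ge d\sin\theta-o(s)$. Hence
$$\delta s\sin\theta\le Cs^{3/2}+o(s),$$
which is false for small $s$. Since $t_*\to0$ as $s\to0$, Theorem 2 follows. ∎

## References

- [CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).
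- [D] G. Dong, *Initial and nonlinear oblique boundary value problems for fully nonlinear parabolic equations*, J. Partial Differential Equations 1 (1988).
- [G] Y. Giga, *Surface Evolution Equations: A Level Set Approach*, Birkhäuser, 2006.
- [GL] P. Guan, J. Li, *A fully-nonlinear flow and quermassintegral inequalities*, Sci. Sin. Math. 48 (2018).
- [HWYZ] Y. Hu, Y. Wei, B. Yang, T. Zhou, *A complete family of Alexandrov–Fenchel inequalities for convex capillary hypersurfaces in the half-space*, arXiv:2209.12479.
- [L] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
- [MW] X. Mei, L. Weng, *A fully nonlinear locally constrained curvature flow for capillary hypersurface*, arXiv:2408.13815.
- [MW2] X. Mei, L. Weng, *A capillary logarithmic Gauss curvature flow and the capillary Minkowski problem*, arXiv:2611.12455.
- [MWW] X. Mei, G. Wang, L. Weng, *A constrained mean curvature flow and Alexandrov–Fenchel inequalities*, Int. Math. Res. Not. (2024).
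- [MWZ] D. Ma, P. Wang, H. Zhu, *The capillary Orlicz–Christoffel–Minkowski flows*, arXiv:2611.18265.
- [PS] S. Pan, J. Scheuer, *Capillary quermassintegral inequalities in the unit ball*, arXiv:2604.15993.
- [Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).
- [Se] J. Serra, *Regularity for fully nonlinear nonlocal parabolic equations with rough kernels*, Calc. Var. Partial Differential Equations 54 (2015).
- [T] K. Tso, *On an Aleksandrov–Bakel'man type maximum principle for second-order parabolic equations*, Comm. Partial Differential Equations 10 (1985).
- [U] N. Ural'tseva, *A nonlinear problem with an oblique derivative for parabolic equations*, Zap. Nauchn. Sem. LOMI 188 (1991).
- [W] Y. Wang, *Small perturbation solutions for parabolic equations*, arXiv:1111.5888.
- [WWX] G. Wang, L. Weng, C. Xia, *Alexandrov–Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary*, Math. Ann. 388 (2024).
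- [WX] Y. Wei, C. Xiong, *A fully nonlinear locally constrained anisotropic curvature flow*, arXiv:2103.16088.
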